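\documentclass{article}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Density of weakly integrable potentials on simple domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In this paper we ask which 2-dimensional natural Hamiltonian systems can be approximated by systems with an exact second invariant, polynomial in the momenta, at a given energy (weak integrability). We show that every smooth potential can be so approximated, on the whole of any domain on which its Jacobi metric is simple. The invariant may be given any sufficiently large degree $M$, and its leading order coefficient may be any prescribed non-zero holomorphic function. If the potential is analytic, the required change is exponentially small in $M$. The proof rests on a theorem of Runge type for invariants of the geodesic flow and on a complex deformation of the space of trajectories. We also give an example with trapped trajectories in which no approximation is possible.
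\end{abstract}

\section{Introduction}

In 2005 Pucacco and Rosquist \cite{pr}, building on the work of Hall \cite{hall} and Hietarinta \cite{hiet}, gave a unified account of {\it weak} (or configurational) and {\it strong} polynomial invariants of a particle in the plane. The former are conserved on one energy surface, the latter on all of them. In null coordinates the distinction shows in the leading order coefficient $S$. It is holomorphic for a weak invariant, a fact which goes back to Birkhoff and Kolokoltsov \cite{birkhoff,kolo}, whereas for a strong invariant it is a polynomial.

These are necessary conditions, and they come from the first equations of a chain. To obtain a potential one has to solve the whole chain. This is done in \cite{pr} for degrees one and two. For degrees three and four the problem is reduced there to a nonlinear equation, of which particular solutions are known, and for higher degrees it is left open. It therefore remains to be seen which pairs of potential and leading coefficient occur on a given domain.

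Much has been learnt in the equivalent language of geodesic flows. Metrics with integrals of arbitrary degree exist locally (Ten \cite{ten}), and Kiyohara \cite{kiyo} constructed smooth examples near the round sphere. The equations form a semi-Hamiltonian system \cite{bm}, and the generalized hodograph method yields many local solutions \cite{pt,agapov}. These constructions are confined to small neighbourhoods or to special families of metrics. In the opposite direction, Kruglikov and Matveev \cite{km} proved that, for each fixed degree, metrics with a nontrivial polynomial integral are nowhere dense.

Our purpose is to show that the union over all degrees is nevertheless dense, on a domain prescribed in advance. The only hypothesis is that the Jacobi metric be simple; it need not be close to a metric of constant curvature. At the same time we show that in every large degree the holomorphy of $S$ is sufficient as well as necessary, arbitrarily near the given potential.

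Several tools are borrowed. The complex surface on which we work is the transport twistor space of Bohr and Paternain \cite{bp}, and we use the holomorphic integrating factors of Salo and Uhlmann \cite{su}. The recovery of a metric from holomorphic discs attached to a Lagrangian surface is an idea of LeBrun and Mason \cite{lm1,lm2}, who applied it to Zoll metrics. Moving poles along a family of curves is Oka's classical device, and Forstneri\v c \cite{forst} obtained such families from nonlinear boundary problems in his study of polynomial hulls. To our knowledge, the approximation theorem of Section 4.3 and its consequence for simple domains are new.

The material is arranged in this way: in Section 2 we state the result; in Section 3 we introduce coordinates on the space of trajectories and extend them to complex values; in Section 4 we construct the potentials and their invariants; in Section 5 we give applications and a counterexample in the presence of trapping; Section 6 contains the conclusions.

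\section{Necessary conditions versus existence}

Consider the Hamiltonian
\begin{equation}
H=\tfrac12(p_x^2+p_y^2)+V(x,y)
\end{equation}
on a compact, simply connected plane domain $D$ with smooth boundary, and fix an energy $E>\max_D V$. With $z=x+iy$, $p=\frac12(p_x-ip_y)$ and $G=E-V$, the energy surface is $2p\bar p=G$. A {\it weak invariant of degree} $M\ge1$ is a function
\begin{equation}\label{inv}
I_M=2\Re\left\{S\,p^M+C_{M-2}\,p^{M-2}+C_{M-4}\,p^{M-4}+\dots\right\},\qquad S\not\equiv0,
\end{equation}
with non-negative powers of $p$ and coefficients smooth on $D$, which is constant along all trajectories of energy $E$. Its leading order coefficient $S$ is necessarily holomorphic. Since $S\not\equiv0$, the function $I_M$ is not constant on the energy surface.

The trajectories of energy $E$ are the geodesics of the Jacobi metric $G|dz|^2$, and $I_M$ corresponds to a Killing tensor of rank $M$ which is not a symmetric product of the metric with another tensor. The metric is called {\it simple} on $D$ if the boundary is strictly convex, every geodesic reaches the boundary in both directions, and there are no conjugate points. This property persists under small perturbations of the metric and of the domain.

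\medskip\noindent
{\bf Theorem.} {\it Let $V$ be smooth, let its Jacobi metric at energy $E$ be simple on $D$, and let $S\not\equiv0$ be holomorphic in a neighbourhood of $D$.

{\rm (i)} For every sufficiently large $M$ there is a smooth real potential $V_M<E$ on $D$ which has, at energy $E$, a weak invariant of degree $M$ with leading order coefficient $S$. The potentials can be chosen so that $V_M\to V$ in $C^\infty(D)$.

{\rm (ii)} If $V$ is real-analytic near $D$, then for each $k$ they can be chosen so that
\begin{equation}\label{rate}
\|V_M-V\|_{C^k(D)}\le Ce^{-cM},
\end{equation}
with constants $C,c>0$ independent of $M$.}

\medskip
It is enough to prove (ii). Indeed, take polynomials $V^{(n)}$ within $1/n$ of $V$ in $C^n(D)$; their Jacobi metrics are simple for large $n$. By (ii) there is an increasing sequence $M_n$ such that, for $M\ge M_n$, a potential of the required kind lies within $1/n$ of $V^{(n)}$ in $C^n(D)$. Using it for $M_n\le M<M_{n+1}$ gives (i). From now on $V$ is analytic.

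The system has many analytic invariants which are not polynomial. We shall approximate one of them by a {\it complex} invariant whose Fourier series in the direction of motion is bounded below. If this invariant were real, the series would also be bounded above, and we would have a polynomial. We make it real by slightly moving the set of real trajectories among the complex ones. This motion amounts to a change of potential.

\section{The null frame and the space of trajectories}

\subsection{The flow on the energy surface}

Put $e^{2u}=G/2$ and $\mu=e^{i\varphi}$, where $\varphi$ is the direction of the velocity, so that $p=e^u/\mu$. Subscripts which are variables denote partial derivatives. Up to a change of time, the flow is generated by
\begin{equation}\label{X}
X=\mu\,\partial_z+\mu^{-1}\partial_{\bar z}+(u_{\bar z}-\mu^2u_z)\,\partial_\mu .
\end{equation}
This field spans the kernel of $d\alpha$, where
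\begin{equation}\label{alpha}
\alpha=p\,dz+\bar p\,d\bar z=e^u(\mu^{-1}dz+\mu\,d\bar z).
\end{equation}
An {\it invariant} will mean a smooth complex function annihilated by $X$. The {\it reversal} $\mu\to-\mu$ changes the signs of $X$ and $\alpha$. The words even and odd refer to it. The even and odd parts of an invariant are invariants.

\subsection{Coordinates on the space of trajectories}

Choose a slightly larger simple domain $D_2$, with analytic boundary and $D\subset\inte D_2$, near which $V$ is analytic and $S$ is holomorphic. Parametrize $\partial D_2$ analytically and counterclockwise by an angle. A trajectory is determined by its entry and exit points $\theta_-$ and $\theta_+$. Put
\begin{equation}
\sigma=\tfrac12(\theta_+-\theta_-)\in(0,\pi),\qquad \vartheta=\theta_-+\sigma \pmod{2\pi}.
\end{equation}
These are analytic invariants on $\inte D_2\times S^1$, and the reversal sends $(\vartheta,\sigma)$ to $(\vartheta+\pi,\pi-\sigma)$. Since there are no conjugate points, $\partial_\varphi\theta_\pm>0$. Hence $\vartheta_\varphi>0$, and the slope $\kappa=\sigma_\varphi/\vartheta_\varphi$ satisfies $|\kappa|<1$.

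The vector $(\vartheta_\varphi,\sigma_\varphi)$ represents a normal Jacobi field vanishing at the point $z$. The Wronskian of two independent Jacobi fields does not vanish, so the direction of this vector turns with non-zero speed as $z$ moves along the trajectory. In the limit at the entry point the variation leaves $\theta_-$ fixed, and at the exit point it leaves $\theta_+$ fixed. Thus $\kappa$ runs monotonically from $1$ to $-1$, and
\begin{equation}\label{Psi0}
\Psi_0=(\vartheta,\sigma,\kappa):\ \inte D_2\times S^1\longrightarrow S^1\times(0,\pi)\times(-1,1)
\end{equation}
is a diffeomorphism.

The form $d\alpha$ descends to an analytic area form $\Omega=\rho\,d\sigma\wedge d\vartheta$, with $\rho$ even. Let $\rho_0(\sigma)$ be the mean of $\rho$ over $\vartheta$. Define action-angle variables $\Theta=(\tau,J)$ by
\begin{equation}
J=\int_{\pi/2}^\sigma\rho_0\,d\sigma,\qquad \tau_\vartheta=\rho/\rho_0>0,
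\end{equation}
and by the condition that $\tau-\vartheta$ have zero mean over $\vartheta$. Then $\Omega=dJ\wedge d\tau$, the action ranges over an interval $(-J_0,J_0)$, and the reversal is $(\tau,J)\to(\tau+\pi,-J)$.

Fix $R<R'<J_0$ so that all trajectories meeting $D$ have $|J|<R$. Then fix a simple domain $D_1\subset\inte D_2$ so close to $D_2$ that its interior contains $D$ and also the point with $\kappa=0$ on each trajectory with $|J|\le R'$. A trajectory meets $\inte D_1$ in a connected arc, if at all. Therefore the compact sets
\begin{equation}\label{K12}
\cK_1=\{(\vartheta,\sigma,0):|J|\le R'\},\qquad
\cK_2=\{(\vartheta,\sigma,t\kappa)(z,\varphi):z\in D,\ \varphi\in S^1,\ 0\le t\le1\}
\end{equation}
both lie in $\Psi_0(\inte D_1\times S^1)$.

\subsection{Complex trajectories}

Replace $\bar z$ by an independent variable $\tilde z$, close to $\bar z$, and let $\mu$ be complex. The field $Y=\mu X$ is then holomorphic and does not vanish, even at $\mu=0$. Consider the slice
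\[
Z=\{\tilde z=\bar z,\ z\in\inte D_1,\ |\mu|<1\}.
\]
In a small complex time $t$, the flow of $Y$ changes $\tilde z-\bar z$ to first order by $t-\bar\mu^2\bar t$. So the complex orbits cross $Z$ transversally, and there is a projection $\Pi$ along them from a neighbourhood of $Z$ onto $Z$. This identifies $Z$ locally with the space of orbits and makes it a complex surface, for which $\Pi$ is holomorphic. The fields $\partial_{\bar\mu}$ and $Y$, the latter read on $Z$ as in (\ref{X}), are independent and annihilate the restrictions of holomorphic first integrals of $Y$. They are therefore the Cauchy--Riemann operators of $Z$. In other words, an invariant which is holomorphic in $\mu$ is holomorphic on $Z$.

Write $\mu=e^{i(\varphi+i\psi)}$ and define the {\it collar} $\cC_d=D_1\times\{0\le\psi\le d\}$. Fix $\delta>0$ so small that $\vartheta,\sigma,\tau,J$ extend holomorphically to a complex neighbourhood of $\cC_\delta$, that
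\[
\zeta=e^{i\vartheta}
\]
is injective in $\mu$ on $\cC_\delta$ for each $z$, and that for some $\Lambda\ge1$
\begin{equation}\label{Lam}
\psi/\Lambda\le\Im\vartheta\le\Lambda\psi\qquad\hbox{on }\cC_\delta .
\end{equation}
This is possible because $\vartheta_\varphi>0$.

The map $(\Re\vartheta,\Re\sigma,\Im\sigma/\Im\vartheta,\Im\vartheta)$ extends smoothly to $\psi=0$, where it equals $(\Psi_0,0)$ and has invertible differential. After decreasing $\delta$, it is a diffeomorphism of $\cC_\delta$ onto its image. For $d\le\delta$ it follows that $(\vartheta,\sigma)$ maps the interior of $\cC_d$ biholomorphically onto an open {\it wedge} $\cW_d$. It also follows that, for some $\eta_d>0$,
\begin{equation}\label{wedge}
0<\Im\vartheta<\eta_d,\quad
\operatorname{dist}\Big(\big(\Re\vartheta,\Re\sigma,\tfrac{\Im\sigma}{\Im\vartheta}\big),\,\cK_1\cup\cK_2\Big)<\eta_d
\quad\Longrightarrow\quad(\vartheta,\sigma)\in\cW_d .
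\end{equation}
An invariant on $\cC_d$ which is holomorphic in $\mu$ will be regarded also as a holomorphic function on $\cW_d$.

\section{Invariants of large degree}

\subsection{One-sided invariants}

Let $\cO_n$ be the space of smooth functions on $D_1\times S^1$ whose Fourier series contain only powers $\mu^l$ with $l\ge n$. Such functions extend holomorphically in $\mu$ to the punctured disc. An invariant in $\cO_{-M}$ will be called {\it one-sided of order at most} $M$. One-sided invariants form an algebra.

We use the following result (\cite{su}; see \cite{bp}, Theorem 1.3, in the scalar case): on a simple surface, for every $A\in\cO_{-1}$ there is a function $f$ with $f,1/f\in\cO_0$ and $(X+A)f=0$. Taking logarithms, we see that $X:\cO_0\to\cO_{-1}$ is onto. By the open mapping theorem for Fr\'echet spaces there is an integer $j_0$ such that one can always solve
\begin{equation}\label{hif}
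XW=A,\qquad W\in\cO_0,\qquad \sup|W|\le C\|A\|_{C^{j_0}} .
\end{equation}
By the maximum principle the bound holds for all $|\mu|\le1$. We draw two consequences.

First, let $U$ be an invariant on $\cC_d$, holomorphic in $\mu$. Then there is an invariant $U^+\in\cO_0$ with
\begin{equation}\label{proj}
\sup_{\cC_{d/2}}|U-U^+|\le C_d\,\|U\|_{C^{j_1}(\{\psi=d\})},\qquad j_1=j_0+1 .
\end{equation}
To see this, let $U_-$ be the part of $U$ with negative powers of $\mu$. Computing the coefficient of $\mu^{-l}$ on the circle $\psi=d$ gains a factor $e^{-ld}$. So $U_-$ and its derivatives up to order $j_1$ are bounded on $\cC_{d/2}$ by the right side of (\ref{proj}). Now $XU_-=-X(U-U_-)$ belongs to $\cO_{-1}$. Solve $XW=XU_-$ by (\ref{hif}) and put $U^+=U-U_-+W$.

Second, for every $n\ge1$ and every function $h$ holomorphic near $D_1$ there is an invariant
\begin{equation}\label{Knh}
K_{n,h}\in h\,p^n+\cO_{2-n}
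\end{equation}
with the parity of $n$. Indeed, if $XW=\mu^{-1}X\mu$ with $W\in\cO_0$, then $\xi=\mu e^{-W}$ is an invariant. Multiplication by its powers shows that $X:\cO_l\to\cO_{l-1}$ is onto for every integer $l$. Since $h_{\bar z}=0$, (\ref{X}) gives $X(hp^n)\in\cO_{1-n}$. We subtract from $hp^n$ a solution in $\cO_{2-n}$ with this right side and keep the part of the required parity.

\subsection{Complex solutions of the Hamilton--Jacobi equation}

The graph $\mu=m(z)$ over $D_1$ is a holomorphic curve in $Z$ when $|m|<1$ and
\begin{equation}\label{meq}
m_{\bar z}+m^2m_z=m\,(u_{\bar z}-m^2u_z).
\end{equation}
For $m\ne0$ this says that $\alpha$ is closed on the graph. The solution $m=0$ is the curve on which one-sided invariants have their poles. We show that other solutions can be deformed to it without approaching the real trajectories.

\medskip\noindent
{\bf (A)} {\it Let $0<d\le\delta$, and let $m$ be a smooth solution of {\rm(\ref{meq})} with $0<|m|\le e^{-d}$. There is a path of solutions $m_t$, $0\le t\le1$, continuous in $C^\infty(D_1)$, with $m_1=m$, $m_0=0$ and $|m_t|\le e^{-d/\Lambda^2}$.}

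\medskip
To prove this, fix a branch of $\log m$ and a point $z_*\in\partial D_1$. Look for $m_t=te^\nu$, with $|m_t|<1$, where
\begin{equation}\label{nueq}
\nu_{\bar z}+m_t^2\nu_z=u_{\bar z}-m_t^2u_z,\qquad
\Re\nu|_{\partial D_1}=\log|m|,\qquad \Im\nu(z_*)=\Im\log m(z_*).
\end{equation}
At $t=1$ we have the solution $\nu=\log m$. We continue it down to $t=0$.

The linearization of (\ref{nueq}) is
\[
v\longmapsto\big(v_{\bar z}+m_t^2v_z+Bv,\ \Re v|_{\partial D_1},\ \Im v(z_*)\big),\qquad B=2m_t^2(\nu_z+u_z).
\]
In H\"older spaces it has index zero, being homotopic through elliptic problems to the Schwarz problem for $\partial_{\bar z}$. By the similarity principle \cite{vekua}, an element of its kernel has the form $e^s\,g\circ\chi$. Here $s$ is real on the boundary, $\chi$ is a homeomorphism onto the unit disc, and $g$ is holomorphic and continuous up to the boundary. The boundary condition makes $g$ an imaginary constant, and the condition at $z_*$ makes it zero. So the linearization is invertible.

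For the a priori bound, let $t>0$ and write $m_t=e^{i(\varphi(z)+i\psi(z))}$. We have $\psi>0$ on $D_1$ and $\psi\ge d$ on $\partial D_1$. On the open set where $\psi<d$, consider the single-valued function $\Gamma(z)=\vartheta(z,m_t(z))$. From $X\vartheta=0$ and (\ref{meq}) we get
\[
\Gamma_{\bar z}+m_t^2\Gamma_z=0 .
\]
Thus $\Gamma$ is locally a holomorphic function composed with a homeomorphism, and $\Im\Gamma$ obeys the minimum principle. On the boundary of the set we have $\psi=d$, so $\Im\Gamma\ge d/\Lambda$ throughout, by (\ref{Lam}). A second use of (\ref{Lam}) gives $\psi\ge d/\Lambda^2$, which is the stated bound on $m_t$.

Equation (\ref{nueq}) may now be read as a linear Beltrami equation for $\nu$, with bounded right side and with coefficient bounded by a constant less than one. The estimate for the corresponding Schwarz problem \cite{vekua} bounds $\nu$ in $W^{1,s}$ for some $s>2$, hence in a H\"older norm, independently of $t$. The Schauder estimates \cite{adn} then bound all its derivatives. Together with the invertibility of the linearization, these bounds allow the branch to be continued over the whole interval $[0,1]$. This proves (A).

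\subsection{Approximation by one-sided invariants}

The central step is the following statement of Runge type.

\medskip\noindent
{\bf (B)} {\it There are constants $\delta_2\in(0,\delta)$ and $C,c_0>0$ with the following property. For every invariant $F$ on $\cC_\delta$, holomorphic in $\mu$, and for every $M$, there is a one-sided invariant $f$ of order at most $M$ such that
\begin{equation}\label{runge}
\sup_{\cC_{\delta_2}}|f-F|\le Ce^{-c_0M}\|F\|_{C^{j_1}(\cC_\delta)} .
\end{equation}}

\medskip
We first approximate the single function $1/\zeta$. Set
\[
q=e^{-\delta/(2\Lambda)},\qquad r=e^{-\delta/(4\Lambda)},\qquad d=\frac{\delta}{8\Lambda^2},\qquad \delta_1=\frac{d}{2\Lambda^2}.
\]
Let $\cA$ be the closure, in the uniform norm on $\cC_{\delta_1}$, of the algebra of one-sided invariants. By (\ref{Lam}) and (\ref{proj}), the invariants $h_N=(\zeta^N)^+\in\cO_0$ satisfy
\begin{equation}\label{hN}
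|h_N-\zeta^N|\le q^N\qquad\hbox{on }\cC_{\delta/2}
\end{equation}
for large $N$.

Consider the zeros of $h_N-r^N$ in the unit disc of $\mu$, for fixed $z$. The winding number on $|\mu|=1$ shows that there are $N$ of them. The image of $0\le\psi\le\delta/2$ under $\zeta$ contains the annulus $q<|\zeta|\le1$, and $q<r$. By Rouch\'e's theorem and (\ref{hN}), for large $N$ there is exactly one zero in each of the $N$ disjoint discs $|\zeta-re^{2\pi il/N}|<r/N$. These are therefore all the zeros, and they are simple. They define smooth functions $m^{(1)},\dots,m^{(N)}$ on $D_1$, and (\ref{Lam}) gives $0<|m^{(l)}|\le e^{-d}$. Differentiating $h_N(z,m^{(l)}(z))=r^N$ and using $Xh_N=0$, we see that each of them solves (\ref{meq}).

For any solution $m$ of (\ref{meq}), direct division gives $X(\mu-m)=A_m\,(\mu-m)$, where
\[
A_m=-u_z\mu-(m_z+mu_z)+(u_{\bar z}-mm_z-m^2u_z)\,\mu^{-1}\in\cO_{-1}.
\]
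Solving $XW=A_m$ by (\ref{hif}), we obtain an invariant
\[
g_m=(\mu-m)e^{-W}\in\cO_0
\]
which vanishes exactly on the graph of $m$. Another choice of $W$ multiplies $g_m$ by an invertible element of $\cA$.

Now let $m_t$ be the path which (A) attaches to $m^{(l)}$. None of the $g_{m_t}$ vanishes on $\cC_{\delta_1}$. By (\ref{hif}), given $t$ and $g_{m_t}$, the functions $g_{m_{t'}}$ can be chosen to converge uniformly to $g_{m_t}$ as $t'\to t$. Consider the set of $t$ for which $g_{m_t}$ is invertible in $\cA$. It is open, because $\cA$ is a Banach algebra. It is closed, because the reciprocals also converge uniformly. It contains $t=0$, because $\mu^{-1}e^W$ is one-sided. Hence $g_{m^{(l)}}$ is invertible in $\cA$.

The quotient $(h_N-r^N)/\prod_l g_{m^{(l)}}$ is an invariant in $\cO_0$ without zeros in $|\mu|\le1$, so it too is invertible. Consequently
\[
\frac{h_{N-1}}{h_N-r^N}\in\cA
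\]
for all large $N$. On $\cC_{\delta_1}$ we have $|\zeta|\ge e^{-\Lambda\delta_1}>r>q$. By (\ref{hN}) these quotients converge uniformly to $1/\zeta$, which therefore belongs to $\cA$.

We pass to a general $F$. Choose $\eta\in(0,1)$ with $(1+\eta)/(1-\eta)\le e^{\delta_1/(4\Lambda)}$. Fix a one-sided invariant $g$, of order at most $n_0\ge1$ say, with $|g\zeta-1|\le\eta$ on $\cC_{\delta_1}$. Put $\delta_2=\delta_1/(4\Lambda^2)$ and
\[
f=g^N\,(g^{-N}F)^+,
\]
where (\ref{proj}) is used on $\cC_{\delta_1}$. The order of $f$ is at most $Nn_0$. By (\ref{Lam}),
\[
|g^{-1}|\le\frac{e^{-\delta_1/\Lambda}}{1-\eta}\quad\hbox{on }\psi=\delta_1,\qquad
|g|\le(1+\eta)\,e^{\delta_1/(4\Lambda)}\quad\hbox{on }\cC_{\delta_2}.
\]
Hence $|f-F|\le C(N+1)^{j_1}e^{-N\delta_1/(2\Lambda)}\|F\|_{C^{j_1}}$ on $\cC_{\delta_2}$. Taking for $N$ the integer part of $M/n_0$ proves (B).

\subsection{A surface on which the invariant is real}

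Put $\cW=\cW_{\delta_2}$. One-sided invariants are known to be holomorphic only inside this wedge, and the real trajectories lie on its edge. We therefore start from the displaced surface
\[
L_\eps=\{\Im\tau=\eps,\ \Im J=0,\ |J|\le R'\}.
\]
On it $\Im\sigma=0$ and $\Im\vartheta=\eps\,\vartheta_\tau+O(\eps^2)$, with $\vartheta_\tau>0$. By (\ref{wedge}), applied near $\cK_1$, the wedge contains the $c_1\eps$-neighbourhood of $L_\eps$, for some $c_1>0$ and all small $\eps>0$.

The invariant to be approximated is the odd function
\begin{equation}\label{F}
F=J+4R'\cos(\tau-i\eps),
\end{equation}
which is real on $L_\eps$. For free motion it is essentially the angular momentum about a distant point. The cosine makes all level curves leave the band $|J|\le R'$, so that no closing condition will arise.

\medskip\noindent
{\bf (C)} {\it Fix $j\ge1$ and let $\eps$ be small enough. Let $f$ be holomorphic and odd on $\cW$, with $|f-F|\le\eps^{j+4}$. Then there is a smooth surface $L\subset\cW$, symmetric under the reversal, on which $f$ and $\Omega$ are real. It is a graph
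\begin{equation}\label{L}
\Im\Theta=\ell(\Re\Theta),\qquad|\Re J|\le R,
\end{equation}
with $\ell=(\eps,0)+O(\eps^2)$ in $C^j$.}

\medskip
For the proof, use the coordinates $T=\tau-i\eps$ and $F$. In them $\Omega=dF\wedge dT$, the reversal is $(T,F)\to(T+\pi,-F)$, and $L_\eps$ is real. Write $T=T_1+iT_2$ and $F=F_1+iF_2$. For any real function $w(T_1,F_1)$, the form $\Im\Omega=dF_1\wedge dT_2+dF_2\wedge dT_1$ vanishes on the graph
\begin{equation}\label{graph}
F_2=w_{T_1},\qquad T_2=-w_{F_1}.
\end{equation}
By Cauchy's estimates, $f-F=O(\eps^2)$ in $C^{j+2}$ on the $c_1\eps/2$-neighbourhood of $L_\eps$. So for $|T_2|\le c_2\eps$, with a small fixed $c_2$, the equation $\Im f=0$ can be solved as
\[
F_2=Q(T_1,F_1,T_2),\qquad Q=O(\eps^2)\ \hbox{in }C^{j+2}.
\]
Since $f$ is odd, $Q(T_1+\pi,-F_1,T_2)=-Q(T_1,F_1,T_2)$. Multiply $Q$ by a fixed even cut-off function of $(T_1,F_1)$, equal to one on the band $|F_1-4R'\cos T_1|\le(R+R')/2$ and supported where this quantity is less than $R'$. Then $Q$ is defined for all $T_1$ and $F_1$.

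Dropping the index 1, we have to find on this band a small solution of
\begin{equation}\label{HJ}
w_T=Q(T,F,-w_F),\qquad w(T+\pi,F)=-w(T,-F).
\end{equation}
The second condition expresses the symmetry of the graph, and implies periodicity. For initial data which are $O(\eps^2)$ in $C^{j+2}$, the method of characteristics solves the differential equation on any fixed interval of $T$. The solution is smooth, its differential is $O(\eps^2)$ in $C^{j+1}$, and along a characteristic $F$ changes by $O(\eps^2)$. In particular $|w_F|<c_2\eps$.

Let $w^0$ be the solution which vanishes at $T=0$. By the symmetry of $Q$, the function $w^1(T,F)=-w^0(T-\pi,-F)$ is also a solution. Let $\chi(F)$ be smooth, equal to $1$ for $F\ge R'$ and to $0$ for $F\le-R'$. Let $w^*$ be the solution which equals $\chi w^0+(1-\chi)w^1$ at $T=\pi/2$. For $-1\le T\le\pi+1$, uniqueness along characteristics gives
\[
w^*=w^0\quad(F\ge2R'),\qquad w^*=w^1\quad(F\le-2R').
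\]
Define $w=w^*$ for $0\le T\le\pi$, and extend it by the second condition in (\ref{HJ}). Near $T=0$ the band lies in $F>2R'$, and there $w=w^0$ on both sides of $T=0$. Near $T=\pi$ it lies in $F<-2R'$, and there $w=w^1$ on both sides. So $w$ is a smooth solution of (\ref{HJ}) on the band. Its graph (\ref{graph}) is $O(\eps^2)$-close to $L_\eps$ in $C^{j+1}$. Rewriting it in the variables $\Theta$ proves (C).

\subsection{The new potential}

We now show that $L$ plays the role of the space of real trajectories for a nearby potential.

\medskip\noindent
{\bf (D)} {\it Fix $k$, put $j=k+6$, and let $\eps$ be small enough. Let $L\subset\cW$ be a smooth symmetric surface of the form {\rm(\ref{L})}, with $\ell=(\eps,0)+O(\eps^2)$ in $C^j$, on which $\Omega$ is real. There is a smooth potential $V'$ on $D$, with $\|V'-V\|_{C^k}=O(\eps)$, which has the following property. If an invariant $f\in h\,p^M+\cO_{2-M}$, with $h\not\equiv0$ and with the parity of $M$, is real on $L$, then $V'$ has at energy $E$ a weak invariant of degree $M$ with leading order coefficient $h$.}

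\medskip
The first step is to attach holomorphic discs to $L$. For $z\in D$ we look for a map of the disc $|\lambda|\le1$ into the space of $(z,\tilde z,\mu)$, of the form
\begin{equation}\label{Phi}
\Phi(z,\lambda)=\big(z+a(z,\lambda),\ \bar z,\ b(z,\lambda)\big).
\end{equation}
Here $a$ and $b$ are holomorphic in $\lambda$, with boundary values in the Sobolev space $H^3$. We require $a$ to be even with $a(z,0)=0$, and $b$ to be odd with $b_1(z)=b_\lambda(z,0)$ real. The boundary condition is
\begin{equation}\label{RH}
\Im(\Theta\circ\Phi)-\ell\big(\Re(\Theta\circ\Phi)\big)=0\qquad\hbox{on }|\lambda|=1 .
\end{equation}
By symmetry the left side takes values in the pairs of real functions of which the first is even and the second odd. For $\ell=0$ a solution is $a=0$, $b=\lambda$.

To linearize at this solution, put $\Theta_n=\cos\varphi\,\Theta_y-\sin\varphi\,\Theta_x$ and $\omega=u_y\cos\varphi-u_x\sin\varphi$. The real vectors $\Theta_n$ and $\Theta_\varphi$ are independent, because the kernel of $d\Theta$ is spanned by $X$. The equation $X\Theta=0$ gives $2\mu\Theta_z=-i\Theta_n-\omega\Theta_\varphi$. The linearization is therefore
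\begin{equation}\label{lin}
(\dot a,\dot b)\longmapsto
-\Re\Big(\frac{\dot a}{2\lambda}\Big)\Theta_n
-\Big[\Re\Big(\frac{\dot b}{\lambda}\Big)+\omega\,\Im\Big(\frac{\dot a}{2\lambda}\Big)\Big]\Theta_\varphi .
\end{equation}
A pair has the symmetry stated above exactly when its component along $\Theta_n$ is odd and its component along $\Theta_\varphi$ is even. The first component determines the odd holomorphic function $\dot a/\lambda$. The second then determines the even holomorphic function $\dot b/\lambda$, which is real at the origin. So (\ref{lin}) is an isomorphism.

The left side of (\ref{RH}) is of class $C^{k+1}$ jointly in $z$, $a$, $b$ and $\ell\in C^{k+6}$. The implicit function theorem gives a solution for all $z\in D$, with $a$ and $b-\lambda$ of size $O(\eps)$ in $H^3$, together with their derivatives in $x,y$ up to order $k$. Since $\ell$ is smooth, the solution depends smoothly on $z$. We define
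\begin{equation}\label{newV}
e^{u'}=e^u/b_1,\qquad V'=E-2e^{2u'}=E-G/b_1^2 .
\end{equation}
Then $V'<E$ and $\|V'-V\|_{C^k}=O(\eps)$.

The second step is to compute the pull-back of (\ref{alpha}),
\[
\Phi^*\alpha=e^{u(z+a,\bar z)}\big[b^{-1}(dz+da)+b\,d\bar z\big].
\]
The function $b$ vanishes only at $\lambda=0$, and $a=O(\lambda^2)$. So the coefficient of $d\lambda$ is holomorphic and even. Let $\Sigma$ be its odd primitive in $\lambda$. Then
\[
\beta=\Phi^*\alpha-d\Sigma=\Big(\frac{e^{u'}}{\lambda}+\beta_1\Big)dz+\big(e^{u'}\lambda+\beta_2\big)d\bar z,
\]
where $\beta_1,\beta_2$ are odd holomorphic functions of $\lambda$. On $D\times S^1$ we have $d\beta=(\Theta\circ\Phi)^*\Omega$, which is real by (\ref{RH}). Thus $\Im\beta$ is closed there. It has no component along the circle, so its coefficients are constant on each circle, and being odd they vanish. Hence $\beta_2=\bar\beta_1$ on $|\lambda|=1$. Both functions are holomorphic and vanish at the origin, so both are zero.

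We conclude that $\beta$ is the form (\ref{alpha}) for the potential $V'$, with $\lambda$ in the place of $\mu$. The map $\Theta\circ\Phi:D\times S^1\to L$ pulls a 2-form back to $d\beta$, which has rank two. The kernel of its differential is therefore the kernel of $d\beta$. This means that $\Theta\circ\Phi$ is constant along the trajectories of $V'$ of energy $E$. In particular, $I=f\circ\Theta\circ\Phi$ is a real invariant of the new system.

The last step is to continue $I$ into the disc. Write $\lambda=e^{i(\varphi+i\psi)}$ and let $0\le\psi\le\delta_3$, where $\delta_3<\delta_2/2$. At $\psi=0$ the point $\Theta\circ\Phi$ lies on $L$. Integrating in $\psi$, and using that $\Phi$ is $O(\eps)$-close to the identity in $C^1$ with respect to $\lambda$, we find
\[
\Im(\vartheta,\sigma)\circ\Phi=\eps\,\big[(\vartheta_\tau,0)+O(\eps)\big]+\psi\,\big[(\vartheta_\varphi,\sigma_\varphi)(z,\varphi)+O(\delta_3+\eps)\big].
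\]
The real parts are within $O(\delta_3+\eps)$ of $(\vartheta,\sigma)(z,\varphi)$. As $\vartheta_\tau$ and $\vartheta_\varphi$ are positive, $\Im\vartheta$ is positive and small, and $\Im\sigma/\Im\vartheta$ is within $O(\delta_3+\eps)$ of the interval between $0$ and $\kappa(z,\varphi)$. We fix $\delta_3$ small, independently of $\eps$. By (\ref{wedge}), applied near $\cK_2$, the image of this annulus lies in $\cW$. So $I$ extends holomorphically to the annulus.

For $|\lambda|\le e^{-\delta_3/2}$, the point $\Phi(z,\lambda)$ is $O(\eps)$-close to a fixed compact subset of $Z$. For small $\eps$ the function $f\circ\Pi\circ\Phi$ is therefore defined and holomorphic for $\lambda\ne0$. On the overlap it agrees with the first extension, since $\Pi$ takes values in the collar there and $\vartheta,\sigma$ are constant on the orbits of $Y$. Finally, $a=O(\lambda^2)$ implies $\Pi\circ\Phi=(z+O(\lambda^2),\,b_1\lambda+O(\lambda^3))$ in the coordinates $(z,\mu)$. Hence, as $\lambda\to0$,
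\[
\lambda^MI\longrightarrow h\,e^{Mu}\,b_1^{-M}=h\,e^{Mu'} .
\]
So the Fourier series of $I$ begins with $h\,(e^{u'}/\lambda)^M$. Since $I$ is real, it ends with the conjugate term. Its coefficients are smooth in $z$, and it has the parity of $M$. Thus $I$ has the form (\ref{inv}) with leading order coefficient $h$, and (D) is proved.

\subsection{The leading order term}

We can now complete the proof of the Theorem. Fix $k$, put $j=k+6$, and set
\[
\eps=e^{-cM},\qquad c=\frac{c_0}{5(j+4)} .
\]
The norms of the functions (\ref{F}) on $\cC_\delta$ are bounded independently of $M$. Apply (B) and take the odd part. For large $M$ we obtain an odd one-sided invariant $f_0$, of order at most $M/4$, with
\[
|f_0-F|\le\tfrac12\eps^{j+4}\qquad\hbox{on }\cW .
\]

If $M$ is odd, use (\ref{Knh}) to put
\[
f=f_0+\eta K_{M,S},
\]
with $\eta>0$ so small that $|f-F|\le\eps^{j+4}$. By (C) there is a surface $L$ on which $f$ is real. By (D) there is a potential $V_M$ with a weak invariant of degree $M$ and leading order coefficient $\eta S$. We divide this invariant by $\eta$.

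If $M$ is even, choose an odd $n$ with $M/4<n<M/2$ and put
\[
f=(f_0+\eta K_{n,1})^2\,(1+\eta K_{M-2n,S}).
\]
This is an even invariant in $\eta^3S\,p^M+\cO_{2-M}$. For small $\eta>0$ its square root
\[
(f_0+\eta K_{n,1})\,(1+\eta K_{M-2n,S})^{1/2}
\]
is holomorphic and odd on $\cW$, and is within $\eps^{j+4}$ of $F$. We apply (C) to the square root. Then $f$ is real on $L$, so we may apply (D) to $f$ and divide by $\eta^3$.

In both cases $\|V_M-V\|_{C^k}=O(\eps)$, with a constant independent of $M$. This is (\ref{rate}), and the Theorem is proved.

\section{Examples}

\subsection{Arbitrary potentials at high energy}

Let $V$ be any smooth potential in the plane and let $D$ be a round disc of any radius. As $E\to\infty$, the metric $(1-V/E)|dz|^2$ tends to the Euclidean one on $D$, so the Theorem applies for all large $E$. It also applies whenever $\Delta\log(E-V)\ge0$ on $D$ and $\partial D$ is strictly convex for the Jacobi metric. In that case the curvature is non-positive, and may be arbitrarily large in absolute value and far from constant.

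We may take, for instance, $S=e^z$. By the result of \cite{pr} recalled in the Introduction, the invariants so obtained are not restrictions of strong invariants of the same degree.

\subsection{Metrics whose invariants all have high degree}

Every smooth metric on a closed disc has global isothermal coordinates, and so is a Jacobi metric. Hence metrics with a nontrivial Killing tensor are $C^\infty$-dense among all simple metrics, and the approximation can be made within a conformal class.

By \cite{km}, Theorem 1, the metrics without nontrivial Killing tensors of a given rank contain an open dense set. Intersect these sets for the ranks $1,\dots,N$ and apply the Theorem inside the intersection. We find that {\it for every $N$, the simple metrics which have a nontrivial Killing tensor, but none of rank at most $N$, are dense}. The integrability obtained here therefore does not come from any list of low degree cases.

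\subsection{A domain with trapped trajectories}

Some hypothesis on the domain is necessary. The following argument is a form of Kozlov's topological obstruction \cite{kozlov}. Take a complete hyperbolic pair of pants with three funnels, and truncate the funnels so that the boundary is strictly convex. The resulting surface is conformal to a plane domain $P$. Extend its conformal factor to a positive function $G$ on a disc $D\supset P$, and put $V=E-G$.

For every potential close to $V$ in $C^2$, the Jacobi metric on $P$ still has negative curvature and strictly convex boundary. The flow is then transitive on the compact set of geodesics which remain in $P$ for all time \cite{eber}. A weak invariant takes a single value on this set, and so on every geodesic which remains in $P$ for all positive times. Through each point of $P$ there are infinitely many such geodesics, one for each point of the limit set of the universal cover. A trigonometric polynomial in $\varphi$ which takes one value infinitely often is constant. Thus $S=0$ on $P$, and hence on $D$. No potential near $V$ has a weak invariant of any degree at this energy.

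\section{Conclusions}

On a simple domain, weak integrability at one energy cannot be excluded by knowing the potential to any finite accuracy. The holomorphy of the leading order coefficient, found in \cite{pr} as a necessary condition, is in large degree the only restriction on that coefficient, however closely the potential is prescribed. For an analytic potential, an accuracy $\eps$ is reached with a degree of order $\log(1/\eps)$.

Some questions remain. The potentials $V_M$ are smooth, and we have not shown that they can be taken analytic. Section 5.2 makes the least degree of an invariant arbitrarily large, but does not show that it equals $M$. The absence of conjugate points was used for the integrating factors, for the barrier in (A) and for the wedge. We do not know whether density persists on non-trapping domains with conjugate points, which lie between the Theorem and the example of Section 5.3.

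\end{document}
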